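\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\Sp}{\mathrm{Sp}(6,\mathbb F_2)}
\newcommand{\Ut}{\widetilde U}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Plane quartics: completing the matrix of bitangents]{Plane quartics: completing the matrix of bitangents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Aronhold, a smooth plane quartic is determined by each of $288$ special $7$-tuples of its bitangents. Dalla Piazza, Fiorentino and Salvati Manni showed that the $28$ bitangents, arranged according to a level two structure, can be scaled in an essentially unique way to form a symmetric $8\times8$ matrix of rank four. We find all the sets of entries that suffice to determine the quartic, and hence the matrix up to the changes of level structure fixing those entries. The answer is the same for every smooth quartic: any nine entries, eight whose characteristics have nonzero sum, or seven whose characteristics have even sum. It follows that seven general lines are bitangent to exactly $3721$ smooth quartics. We also prove that a general quartic is determined by any nine of its bitangents with no level structure given. Here nine cannot be lowered, and generality cannot be dropped.
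\end{abstract}
\maketitle

\section{Introduction}

A smooth quartic $C$ in the complex projective plane has $28$ bitangents, which correspond to its odd theta characteristics. The problem of recovering $C$ from these lines goes back to Aronhold. Among the $\binom{28}{7}=1184040$ sets of seven bitangents he singled out $288$, and showed that seven lines determine $C$ once they are known to form such a set (cf. \cite[Chapter 6]{Do}). When nothing is known about the characteristics, the full set of $28$ lines still determines the curve. This was proved by Caporaso and Sernesi \cite{CS} for a general quartic and by Lehavi \cite{Le} for every smooth quartic.

A convenient way to organize the bitangents comes from Hesse's representations $C=\{\det A(z)=0\}$, where $A(z)$ is a symmetric $4\times 4$ matrix of linear forms in $z=(z_1,z_2,z_3)$. The net of quadrics $A(z)$ has eight base points in $\PP^3$. If their coordinates are the rows of $X$, then
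\[
L(z)=X\,A(z)\,{}^tX
\]
is the \emph{bitangent matrix} of Plaumann, Sturmfels and Vinzant \cite{PSV}. It has rank four and zero diagonal, and its other entries are equations of the bitangents. Dalla Piazza, Fiorentino and Salvati Manni \cite{DFS} proved a converse. Given a level two structure and all the $28$ bitangents, there is, up to diagonal congruence, a unique symmetric matrix of rank four with these lines in the prescribed positions. They computed it in terms of theta constants; see also \cite{Fi}.

In this paper we determine exactly how much of this data is needed. We prescribe the lines only in $n$ of the $28$ positions and treat the remaining entries as unknown linear forms. The prescribed positions are the edges of a graph $\Gamma$ on the vertices $1,\dots,8$. We call $\Gamma$ \emph{determining} if one of the following holds:
\begin{itemize}
\item[(a)] $n\ge 9$;
\item[(b)] $n=8$, and the number of vertices of odd degree is $2$, $4$ or $6$;
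\item[(c)] $n=7$, and the number of vertices of odd degree is $0$, $4$ or $8$.
\end{itemize}
We prove that, for every smooth $C$ and every determining $\Gamma$, each nondegenerate completion of rank four is a bitangent matrix of $C$. It is unique up to congruence and up to the changes of level structure that fix the given entries. For every smooth $C$ and every other $\Gamma$, the completions define infinitely many smooth quartics (Theorem \ref{main}). The complete graph gives the uniqueness theorem of \cite{DFS}, and the star with seven edges gives that of Aronhold. Case (c) covers $668448$ of the sets of seven bitangents, and shows that seven general lines are bitangent to exactly $3721$ smooth quartics (Corollary \ref{count}). The equation of the curve is obtained from the given lines by linear algebra (Remark \ref{formula}).

We then remove the level structure. A general quartic shares at most eight bitangents with any other smooth quartic, and this bound is attained (Theorem \ref{nine}). Thus the number $28$ in the theorem of Caporaso and Sernesi can be replaced by $9$, and by nothing smaller. The statement does not extend to all smooth quartics, since two of them can share sixteen bitangents (Proposition \ref{sixteen}).

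The equation of $C$ is a square on each bitangent. Our method is to glue the square roots along the union of the given lines, with signs that depend only on $\Gamma$. These signs form the well known two-graph of the bitangents, which was used in \cite{BO} to study the topology of a quartic together with some of its bitangents. Multiplying two such square roots is the classical device of the theory of contact curves (cf. \cite[Chapters 4 and 6]{Do}), applied here with the union of the lines as the base curve. The deformation classes of quartics with a set of bitangents were enumerated by Shimada \cite{Sh}, and quartics with certain preassigned hexads of bitangents were constructed by Bannai and Tokunaga \cite{BT}.

\section{Characteristics and graphs}\label{graphs}

In this section we fix a standard model for the characteristics in genus three (cf. \cite{DO,GH}) and express conditions (a), (b), (c) in it.

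Let $E\cong\F_2^6$ be the group of subsets of $\{1,\dots,8\}$ of even cardinality, under symmetric difference, each subset being identified with its complement. We call its elements \emph{characteristics}. The $28$ represented by pairs are \emph{odd}, and we regard them as the edges $e=ij$ of the complete graph. The other $36$ are \emph{even}. The affine transformations of $E$ preserving parity form a group isomorphic to $\Sp$, of order $36\cdot 8!$. It is transitive on the even characteristics, and the stabilizer of $0$ is the group $S_8$ permuting the vertices.

A \emph{graph} will be a set $\Gamma$ of $n$ edges. The sum of its edges in $E$ is represented by the set $O(\Gamma)$ of vertices of odd degree. So the definition given in the introduction reads as follows.

\begin{definition}
The graph $\Gamma$ is \emph{determining} if $n\geq 9$, or $n=8$ and $O(\Gamma)\ne0$ in $E$, or $n=7$ and $O(\Gamma)$ is an even characteristic. We denote by $G_\Gamma$ the subgroup of $\Sp$ fixing every edge of $\Gamma$.
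\end{definition}

The property of being determining is invariant under $\Sp$, because the action is affine and preserves parity.

\begin{remark}\label{stab}
The group $G_\Gamma$ is trivial whenever the edges of $\Gamma$ span $E$ affinely. This holds for the star with seven edges and for the heptagon. It also holds for every graph with $n\ge17$, since an affine hyperplane of $E$ contains $12$ or $16$ edges.
\end{remark}

For two edges $e,f$ we set
\[
s(e,f)=(-1)^{|e\cap f|},
\]
so that $s(e,f)=-1$ exactly when $e$ and $f$ are distinct and have a common vertex.

\begin{lemma}\label{parity}
A graph with seven edges $e_1,\dots,e_7$ is determining if and only if $\prod_{a<b}s(e_a,e_b)=-1$.
\end{lemma}

\begin{proof}
The product is $(-1)^N$ with $N=\sum_i\binom{d_i}{2}$, where $d_1,\dots,d_8$ are the degrees. We have $2N=\sum d_i^2-14\equiv |O(\Gamma)|+2 \pmod 4$. Hence $N$ is odd if and only if $4$ divides $|O(\Gamma)|$.
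\end{proof}

\section{The bitangent matrix}

We now specify the matrices among which we look for completions, recall Hesse's correspondence, and compute the square root of the quartic along each entry.

\begin{definition}
A symmetric $8\times8$ matrix $L$ of linear forms in $z$, with zero diagonal, is \emph{admissible} if its columns span a complex vector space of dimension four and none of its principal $4\times4$ minors is the zero polynomial. The matrices $L$ and $DLD$, with $D$ constant, diagonal and invertible, are called \emph{congruent}.
\end{definition}

Let $L$ be admissible and let $A$ be its upper left $4\times 4$ block. Expressing all columns through the first four, we get $L=XA\,{}^tX$ with $X$ a constant $8\times4$ matrix. Let $x_i$ be the rows of $X$, and put
\[
F=\det A,\qquad [ijkl]=\det(x_i,x_j,x_k,x_l).
\]
The principal minor of $L$ with distinct indices $i,j,k,l$ equals $[ijkl]^2F$. Thus $[ijkl]\neq0$, and all these minors define the same quartic $C(L)$. We say that $L$ is a \emph{bitangent matrix} of $C(L)$ when this curve is smooth. If $L_e\ne0$, we write $\ell_e$ for the line $L_e=0$.

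We shall use the following classical facts, due essentially to Hesse; see \cite[Section 3]{PSV}, \cite[Section 6.3]{Do}, \cite[Chapter IX]{DO} and \cite{GH}.

\begin{prop}\label{hesse}
Let $C$ be a smooth plane quartic.
\begin{itemize}
\item[(i)] If $L$ is a bitangent matrix of $C$, its $28$ entries $L_e$ define the $28$ distinct bitangents. Write $\ell_e\cdot C=2D_e$. There are an even theta characteristic $\vartheta$ and an isomorphism $\varepsilon:E\to\operatorname{Pic}(C)[2]$ such that $D_e\sim\vartheta+\varepsilon(e)$ for every edge $e$.
\item[(ii)] Sending $L$ to the map $\vartheta+\varepsilon$ gives a bijection from the congruence classes of bitangent matrices of $C$ to the parity preserving affine isomorphisms from $E$ to the set of theta characteristics, that is, to the level two structures on $C$. In particular $\Sp$ acts simply transitively on these classes, by permuting the positions of the bitangents.
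\end{itemize}
\end{prop}

Let $U\subset\PP^{14}$ be the open set of smooth quartics. By (ii), the congruence classes of bitangent matrices are the points of the finite unramified covering $\Ut\to U$ of level two structures. The variety $\Ut$ has pure dimension $14$, and each graph $\Gamma$ defines a morphism
\[
\beta_\Gamma:\Ut\longrightarrow(\check\PP^2)^n,\qquad L\longmapsto(\ell_e)_{e\in\Gamma}.
\]

The next lemma does not require $C(L)$ to be smooth. The determinantal identities behind it appear in \cite[Section 3]{PSV}; what matters for us is that the signs can be normalized independently of $L$.

\begin{lemma}\label{roots}
Let $L$ be admissible. For each edge $ij$ with $L_{ij}\ne0$, the section
\[
q_{ij}=\frac{L_{ik}L_{jl}-L_{il}L_{jk}}{[ijkl]}\bigg|_{\ell_{ij}}\in H^0(\ell_{ij},\OO(2))
\]
depends neither on the choice of two further indices $k,l$ nor on the order of $i,j$. For edges with nonzero entries, the following hold.
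\begin{itemize}
\item[(i)] $q_e^2=F|_{\ell_e}$.
\item[(ii)] For every $4$-cycle and every edge $e$ of it, there is a quadratic form $Q$ with $Q|_{\ell_f}=s(e,f)q_f$ for all the edges $f$ of the cycle.
\item[(iii)] $q_e(p)=s(e,f)q_f(p)$ for $p\in\ell_e\cap\ell_f$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $z$ with $L_{ij}(z)=0$, and let $B$ be the bilinear form with matrix $A(z)$. It vanishes on the span of $x_i,x_j$. Hence the alternating form
\[
(u,v)\longmapsto B(x_i,u)B(x_j,v)-B(x_i,v)B(x_j,u)
\]
has $x_i,x_j$ in its kernel, and is a multiple of $\det(x_i,x_j,u,v)$. The factor is $q_{ij}(z)$, whatever $k$ and $l$ are. Exchanging $i$ and $j$ changes the sign of both numerator and denominator.

On $\ell_{ij}$ the principal submatrix with indices $i,j,k,l$ has a zero upper left $2\times2$ block. So its determinant $[ijkl]^2F$ restricts to $(L_{ik}L_{jl}-L_{il}L_{jk})^2$, which is (i).

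For (ii) we may suppose that the cycle is $12,23,34,14$ and that $e=12$. Take
\[
Q=\frac{L_{13}L_{24}-L_{12}L_{34}-L_{14}L_{23}}{[1234]}.
\]
Since $[1234]=[2314]=[3412]=[1423]$, the restrictions of $Q$ to the four lines are $q_{12}$, $-q_{23}$, $q_{34}$ and $-q_{14}$. Any two edges lie in a $4$-cycle, so (iii) follows from (ii).
\end{proof}

The bitangents of a special quartic may be concurrent. The possible patterns are known, and they follow at once from the lemma.

\begin{corollary}\label{concurrent}
Let $L$ be a bitangent matrix and $p\in\PP^2$. The edges $e$ with $p\in\ell_e$ are pairwise disjoint or are contained in a $4$-cycle. In particular there are at most four of them.
\end{corollary}

\begin{proof}
We may assume that there are at least two. Then $p\notin C(L)$, because a bitangent through a point of the curve is the tangent line there. Divide the edges into two classes according to the value of $q_e(p)$, which is one of the two square roots of $F(p)\neq0$. By Lemma \ref{roots}(iii), edges in the same class are disjoint and edges in different classes meet. If both classes are nonempty, each has at most two elements, and together they form a $4$-cycle or a path of length two or three.
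\end{proof}

In \cite{DFS} all the entries are prescribed, and the only condition imposed is on the rank. In that situation admissibility is automatic.

\begin{lemma}\label{automatic}
Let $L$ be a bitangent matrix. Let $L'$ be symmetric, with zero diagonal and with $L'_e=c_eL_e$, $c_e\in\C^*$, for all $28$ edges. If $L'(z)$ has rank at most four for all $z$, then $L'$ is admissible.
\end{lemma}

\begin{proof}
Put $u=L'_{12}L'_{34}$, $v=L'_{13}L'_{24}$, $w=L'_{14}L'_{23}$. The principal minor with indices $1,2,3,4$ is
\[
\Delta=(u-v-w)^2-4vw.
\]
Choosing one factor from each of $u,v,w$ gives a triangle or a star with three edges. By Corollary \ref{concurrent}, the conics $u,v,w$ have no common zero. In particular they are linearly independent, and $\Delta|_{\ell_{12}}=(v-w)^2|_{\ell_{12}}$ is not zero.

We claim that $\Delta$ is not a square. Otherwise, factoring $(u-v-w)^2-\Delta$, we get $u-v-w=P+P'$ with quadratic forms $P,P'$ such that $PP'=vw$. We can write $v=ab$ and $w=cd$, with linear factors, so that $\{P,P'\}$ is $\{\lambda ab,\lambda^{-1}cd\}$ or $\{\lambda ac,\lambda^{-1}bd\}$. In the first case $u,v,w$ are dependent. In the second they all vanish at the point $a=d=0$. This proves the claim. The same arguments apply to every principal $4\times4$ minor. So these minors are nonzero, and $L'$ has rank four over $\C(z)$.

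Next we show that $\Delta$ is squarefree. If not, $\Delta=gk^2$ with $k$ linear and $g$ a reduced conic. In a symmetric matrix of rank four, the product of two principal $4\times4$ minors is the square of a minor. Hence every such principal minor is $g$ times a square. It restricts to a nonzero square on $\ell_{ij}$ whenever $i,j$ are among its indices, so $g$ is a square on all $28$ bitangents. If $g$ is a pair of lines, all the bitangents pass through its vertex, against Corollary \ref{concurrent}. If $g$ is smooth, its dual conic passes through $28$ singular points of the dual curve of $C(L)$. The latter is irreducible of degree $12$, so this contradicts B\'ezout's theorem.

Finally, let $M$ be the principal submatrix with indices $1,2,3,4,j$, where $j\ge5$. Its kernel over $\C(z)$ is spanned by a column $\kappa$ of forms of the same degree without common factor. Its adjugate is $\varphi\,\kappa\,{}^t\kappa$ for some form $\varphi$, so $\Delta=\varphi\kappa_j^2$. Therefore $\kappa$ is constant and $\kappa_j\ne0$. The first four rows of $L'$ span its row space over $\C(z)$, so $\kappa$ is a relation among the corresponding full columns of $L'$. Thus every column is a constant combination of the first four.
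\end{proof}

\section{Square roots along the bitangents}\label{sqroots}

This section turns the completion problem into a linear one.

\begin{definition}
Let $L$ be a bitangent matrix and $\Gamma$ a graph. A \emph{$\Gamma$-completion} of $L$ is an admissible matrix $L'$ such that $L'_e$ is a nonzero multiple of $L_e$ for every $e\in\Gamma$.
\end{definition}

Nothing is required of the other entries of $L'$, and $C(L')$ is not assumed to be smooth.

For the rest of the section, $L$ is a bitangent matrix of $C=\{F=0\}$ and $\Gamma$ has $n\ge5$ edges. Let $V_\Gamma$ be the vector space of families $r=(r_e)_{e\in\Gamma}$, with $r_e\in H^0(\ell_e,\OO(2))$, that satisfy the following condition: for every $e\in\Gamma$ and $p\in\ell_e$ there is a germ $h$ at $p$ of a holomorphic section of $\OO_{\PP^2}(2)$ such that
\begin{equation}\label{glue}
h|_{\ell_f}=s(e,f)\,r_f\qquad\text{for all $f\in\Gamma$ with $p\in\ell_f$.}
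\end{equation}
The condition is empty if $p$ lies on only one of the lines. If $p$ lies on exactly two, it says that $r_e(p)=s(e,f)r_f(p)$. The space $V_\Gamma$ is defined by the lines and the signs alone.

\begin{lemma}\label{member}
If $L'$ is a $\Gamma$-completion of $L$, then the family $q'=(q'_e)_{e\in\Gamma}$ attached to $L'$ by Lemma \ref{roots} belongs to $V_\Gamma$. In particular $q=(q_e)_{e\in\Gamma}\in V_\Gamma$.
\end{lemma}

\begin{proof}
Fix $e\in\Gamma$ and $p\in\ell_e$, and consider the edges $f\in\Gamma$ with $p\in\ell_f$. If they lie in a $4$-cycle, Lemma \ref{roots}(ii) for $L'$ provides $h$. Otherwise, by Corollary \ref{concurrent} for $L$, they are three or four pairwise disjoint edges.

In this case write $L'=X'A'\,{}^tX'$ and $F'=\det A'$. We have $A'(p)\ne0$, since not all the $n$ lines pass through $p$. The quadric $A'(p)$ contains the line joining $x'_i$ and $x'_j$ whenever $L'_{ij}(p)=0$. Any four of the $x'_i$ are independent, so it contains three pairwise skew lines. This is impossible for a cone or for a union of planes, whence $F'(p)\neq0$. Let $h$ be the germ with $h^2=F'$ and $h(p)=q'_e(p)$. Then $h|_{\ell_f}=\pm q'_f$ by Lemma \ref{roots}(i), and the sign is $s(e,f)$ by Lemma \ref{roots}(iii).
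\end{proof}

Let $Y$ be the reduced plane curve $\bigcup_{e\in\Gamma}\ell_e$, and let $r,r'\in V_\Gamma$. The signs in \eqref{glue} cancel in the products $r_er'_e$, which therefore define a section of $\OO_Y(4)$. Since $H^0(\PP^2,\OO(4-n))=H^1(\PP^2,\OO(4-n))=0$, this section comes from a unique quartic form. We denote it by $r\cdot r'$:
\[
(r\cdot r')|_{\ell_e}=r_er'_e\qquad(e\in\Gamma).
\]
This product is bilinear and symmetric, and $q\cdot q=F$.

Let $K$ be the canonical class of $C$ and put $D_\Gamma=\sum_{e\in\Gamma}D_e$.

\begin{prop}\label{dimension}
We have $\dim V_\Gamma=1+h^0(C,4K-D_\Gamma)$. This dimension is $1$ if and only if $\Gamma$ is determining.
\end{prop}

\begin{proof}
Let $W$ be the space of quartic forms $G$ such that $q_e$ divides $G|_{\ell_e}$ for all $e\in\Gamma$. No $q_e$ is zero, so $r\mapsto q\cdot r$ is an injection $V_\Gamma\to W$. To see that it is onto, take $G\in W$ and set $r_e=G|_{\ell_e}/q_e$. Let $p$ lie on $\ell_e$ and on another of the lines, and let $h$ satisfy \eqref{glue} for $q$. As $p\notin C$, we have $h(p)\neq0$. Then $G/h$ satisfies \eqref{glue} for $r$. Hence $r\in V_\Gamma$ and $G=q\cdot r$.

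The subscheme $q_e=0$ of $\ell_e$ coincides with the subscheme $D_e$ of $C$. Indeed both consist of the two points of contact or, at a hyperflex, of the point of contact with its tangent direction. The $D_e$ are pairwise disjoint. So $W$ is the space of quartics whose restriction to $C$ vanishes on $D_\Gamma$. Restriction maps the quartic forms onto $H^0(C,4K)$ with kernel $\C F$, and the formula follows.

The class $4K-D_\Gamma$ has degree $16-2n$. It has no sections if $n\ge9$, and it has sections if $n\le6$ by Riemann--Roch. By Proposition \ref{hesse}(i),
\[
4K-D_\Gamma\sim(8-n)\vartheta+\varepsilon(O(\Gamma)).
\]
For $n=8$ this class is effective if and only if $O(\Gamma)=0$ in $E$. For $n=7$ it is a theta characteristic with the parity of $O(\Gamma)$. Since $C$ is not hyperelliptic, it is effective if and only if it is odd.
\end{proof}

\section{Determining the bitangent matrix from some of its entries}

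We can now describe the completions for every graph and every smooth quartic.

\begin{theorem}\label{main}
Let $C$ be a smooth plane quartic with a level two structure, let $L$ be the corresponding bitangent matrix, and let $\Gamma$ be a graph.
\begin{itemize}
\item[(i)] If $\Gamma$ is determining, every $\Gamma$-completion of $L$ is a bitangent matrix of $C$, so each of its principal $4\times4$ minors is an equation of $C$. The group $G_\Gamma$ acts simply transitively on the congruence classes of $\Gamma$-completions. In particular, if $G_\Gamma$ is trivial, every $\Gamma$-completion is congruent to $L$.
\item[(ii)] If $\Gamma$ is not determining, then $L$ is not isolated in its fibre of $\beta_\Gamma$, and the $\Gamma$-completions of $L$ define infinitely many smooth quartics.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Let $L'$ be a $\Gamma$-completion, with quartic form $F'\ne0$. By Lemma \ref{member} and Proposition \ref{dimension}, $q'=\lambda q$ for some $\lambda\in\C$. Thus
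\[
F'=q'\cdot q'=\lambda^2\,q\cdot q=\lambda^2F,
\]
and $L'$ is a bitangent matrix of $C$. By Proposition \ref{hesse}(ii), the classes of such matrices correspond bijectively to the elements $g\in\Sp$, the line in position $e$ being $\ell_{g(e)}$. The bitangents are distinct, so the class given by $g$ consists of $\Gamma$-completions if and only if $g\in G_\Gamma$.

(ii) The points of the fibre of $\beta_\Gamma$ through $L$ are classes of $\Gamma$-completions, and $\Ut\to U$ is finite. So it is enough to prove the first assertion. If $n\le 6$, every component of the fibre has dimension at least $14-2n>0$.

If $n=7$ or $8$, Proposition \ref{dimension} gives an element $r\in V_\Gamma$ which is not a multiple of $q$. Set
\[
F_t=(q+tr)\cdot(q+tr)=F+2t\,q\cdot r+t^2\,r\cdot r .
\]
As $q\cdot r$ is not a multiple of $F$, for small $t$ this is a nonconstant arc in $U$. Lift it to an arc $L_t$ in $\Ut$ with $L_0=L$. For $e\in\Gamma$ the form $F_t|_{\ell_e}$ is a square, so $\ell_e$ is a bitangent of $\{F_t=0\}$. The $28$ lines of $L_t$ vary continuously and are distinct at $t=0$. Hence $\ell_e$ remains in position $e$ for small $t$, and the arc lies in the fibre.
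\end{proof}

By Lemma \ref{automatic} and Remark \ref{stab}, part (i) for the complete graph is the uniqueness statement of \cite{DFS}.

\begin{remark}\label{formula}
The proof is constructive. If $\Gamma$ is determining and $r$ is any nonzero solution of the linear conditions \eqref{glue}, then $r\cdot r$ is an equation of $C$.

To make this explicit, suppose that no three of the given lines are concurrent. Let $b_e$ be any equation of $\ell_e$, for instance the one given by the gradient of the corresponding odd theta function as in \cite{DFS}, and let $p_{ef}\in\C^3$ represent $\ell_e\cap\ell_f$. The system
\[
r_e(p_{ef})=(-1)^{|e\cap f|}\,r_f(p_{ef})\qquad(e,f\in\Gamma,\ e\neq f),
\]
in the $3n$ coefficients of the binary quadratic forms $r_e$, has a unique nonzero solution up to a scalar. For any set $\Gamma_0\subset\Gamma$ of six edges, the curve is then
\[
\sum_{\{e,f\}\subset\Gamma_0}r_e(p_{ef})^2\prod_{g\in\Gamma_0\setminus\{e,f\}}\frac{b_g(z)}{b_g(p_{ef})}=0 .
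\]
Indeed the $15$ products form the basis of the quartic forms dual to evaluation at the $15$ points $p_{ef}$.
\end{remark}

Aronhold's construction attaches one quartic to seven general lines. The theorem allows us to find all the others.

\begin{corollary}\label{count}
Seven general lines in $\PP^2$ are bitangent to exactly $3721$ smooth quartics. The number of determining graphs with seven edges is $668448$.
\end{corollary}

\begin{proof}
Let $\Gamma$ be an ordered $7$-tuple of distinct edges. If it is not determining, the image of $\beta_\Gamma$ has dimension at most $13$ by Theorem \ref{main}(ii), and so it misses a general point of $(\check\PP^2)^7$. If it is determining, Theorem \ref{main}(i) shows that each nonempty fibre of $\beta_\Gamma$ is finite and lies over a single quartic. Then $\beta_\Gamma$ is dominant, both sides having dimension $14$.

By Proposition \ref{hesse}(ii), the positions taken by seven ordered bitangents of a given quartic, in its various bitangent matrices, form one $\Sp$-orbit. So the required number of quartics is the number of $\Sp$-orbits of ordered $7$-tuples with even sum. Moving the sum to $0$, we have to count the $S_8$-orbits of ordered $7$-tuples whose eight degrees are all even or all odd. An isomorphism class of graphs contributes $7!/a$ orbits, where $a$ is the number of permutations of the edges induced by automorphisms.

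If all degrees are even, the graph is a union of cycles without common edges. It is therefore a heptagon, or a triangle and a $4$-cycle with $0$, $1$ or $2$ common vertices. If all degrees are odd, those greater than $1$ are $(7)$, $(5,3)$ or $(3,3,3)$. In the case $(5,3)$ the two vertices are adjacent, as there are only six leaves. In the case $(3,3,3)$ the three vertices span two or three edges, as there are only five leaves. This gives the following list, whose last column counts the graphs on $\{1,\dots,8\}$ in each class.
\begin{center}\small
\begin{tabular}{l|r|r|r}
graph & $a$ & $7!/a$ & number\\ \hline
heptagon & 14 & 360 & 2880\\
triangle and $4$-cycle, disjoint & 48 & 105 & 840\\
triangle and $4$-cycle, one common vertex & 4 & 1260 & 5040\\
triangle and $4$-cycle, two common vertices & 12 & 420 & 560\\
star (Aronhold system) & 5040 & 1 & 8\\
tree with inner degrees $5,3$ & 48 & 105 & 840\\
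tree with inner degrees $3,3,3$ & 8 & 630 & 5040\\
triangle with a leaf at each vertex, and an edge & 6 & 840 & 3360\\ \hline
total & & 3721 & 18568
\end{tabular}
\end{center}
Since $\Sp$ is transitive on the $36$ even characteristics, there are $36\cdot18568=668448$ determining graphs with seven edges.
\end{proof}

\section{Determining the quartic without a level structure}

So far each line came with its position in the matrix. We now suppose that only the lines are given. Theorem \ref{main} shows that seven bitangents can be moved independently exactly when the sum of their characteristics is even. For a general quartic these parities are thus a property of the lines themselves. With nine lines, they turn out to determine the signs in \eqref{glue}, up to changing the signs of the $r_e$.

\begin{lemma}\label{switch}
Let $t_{ab}=t_{ba}=\pm1$ be given for distinct $a,b\in\{1,\dots,9\}$. Suppose that $\prod_{\{a,b\}\subset J}t_{ab}=1$ for every subset $J$ with seven elements. Then there are signs $\delta_a$ such that $t_{ab}=\delta_a\delta_b$.
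\end{lemma}

\begin{proof}
Put $T=\prod_{a<b}t_{ab}$ and $\delta_a=\prod_{b\ne a}t_{ab}$. The hypothesis for the complement of $\{a,b\}$ reads $t_{ab}=T\delta_a\delta_b$. Multiplying these equalities over the $21$ pairs in one subset $J$ gives $1=T^{21}\prod_{a\in J}\delta_a^6=T$.
\end{proof}

\begin{theorem}\label{nine}
There is a nonempty Zariski open set $U^\circ\subset U$ with the following property. If $C\in U^\circ$ and a smooth quartic $C'$ has nine bitangents in common with $C$, then $C'=C$. Equivalently, a bitangent matrix containing nine bitangents of $C$, in any positions, is a bitangent matrix of $C$.

On the other hand, every smooth quartic has eight bitangents that it shares with infinitely many smooth quartics.
\end{theorem}

\begin{proof}
The last assertion is Theorem \ref{main}(ii) for the octagon.

Let $\Gamma=(e_1,\dots,e_9)$ and $\Gamma'=(e'_1,\dots,e'_9)$ be two ordered $9$-tuples of distinct edges, and put
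\[
Z=\{(L,L')\in\Ut\times\Ut:\ \beta_\Gamma(L)=\beta_{\Gamma'}(L'),\ C(L)\ne C(L')\}.
\]
There are finitely many choices of $\Gamma$ and $\Gamma'$. So it suffices to prove that $\dim Z\le13$: we then take for $U^\circ$ the complement of the closures of the images of these sets under $(L,L')\mapsto C(L)$.

By Theorem \ref{main}(i), both projections $Z\to\Ut$ have finite fibres. Suppose that $Z$ has a component $Z_0$ of dimension $14$. Each projection then maps $Z_0$ onto a dense subset of a component of $\Ut$.

For $J\subset\{1,\dots,9\}$ with seven elements, consider the map $Z_0\to(\check\PP^2)^7$ given by the common lines with indices in $J$. Factoring it through the first projection and applying Theorem \ref{main}, we see that it is dominant if and only if $\{e_a\}_{a\in J}$ is determining. Factoring it through the second, it is dominant if and only if $\{e'_a\}_{a\in J}$ is determining. By Lemma \ref{parity}, the signs $t_{ab}=s(e_a,e_b)s(e'_a,e'_b)$ satisfy the hypothesis of Lemma \ref{switch}. Hence
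\begin{equation}\label{signs}
s(e'_a,e'_b)=\delta_a\delta_b\,s(e_a,e_b)\qquad\text{for all }a,b.
\end{equation}

Now take $(L,L')\in Z_0$, with quartic forms $F$ and $F'$. By Lemma \ref{member}, applied to $L'$ as a completion of itself, the family $(q'_{e'_a})$ satisfies \eqref{glue} on the nine lines with the signs $s(e'_a,e'_b)$. By \eqref{signs}, the family $r_{e_a}=\delta_aq'_{e'_a}$ satisfies it with the signs $s(e_a,e_b)$; one multiplies by $\delta_a$ the germs attached to the $a$-th line. So $r$ lies in the space $V_\Gamma$ of $L$, which is $\C q$ by Proposition \ref{dimension}. Therefore $F'=r\cdot r$ is a multiple of $F$, contradicting $C(L)\neq C(L')$.
\end{proof}

Nine bitangents thus determine the curve if their positions are known, or if the curve is general. The two hypotheses cannot both be omitted.

\begin{prop}\label{sixteen}
Let $f_\gamma=z_1^4+2\gamma z_1^2z_2^2+z_2^4$. For $\gamma\ne0,\pm1$, the quartics
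\[
z_3^4=f_\gamma(z_1,z_2)\qquad\text{and}\qquad z_3^4=-f_{1/\gamma}(z_1,z_2)
\]
are smooth and distinct, and they have at least sixteen common bitangents.
\end{prop}

\begin{proof}
The curves are clearly distinct, and they are smooth because $f_\gamma$ and $f_{1/\gamma}$ have simple roots. With $\rho(\gamma)=(\gamma-1)/(\gamma+1)$ one has
\[
f_\gamma-\rho(\gamma)(z_1+z_2)^4=\frac{2}{\gamma+1}\bigl(z_1^2-(\gamma-1)z_1z_2+z_2^2\bigr)^2 .
\]
If $\zeta^4=1$, then $f_\gamma(z_1,z_2)=f_{\zeta^2\gamma}(z_1,\zeta z_2)$. So the sixteen distinct lines
\[
z_3=a(z_1+\zeta z_2),\qquad \zeta^4=1,\quad a^4=\rho(\zeta^2\gamma),
\]
are bitangent to the first curve. In the same way, the lines of this form with $a^4=-\rho(\zeta^2/\gamma)$ are bitangent to the second. The two conditions on $a$ agree, since $\zeta^2/\gamma=1/(\zeta^2\gamma)$ and $\rho(1/x)=-\rho(x)$.
\end{proof}

\begin{remark}
By Proposition \ref{sixteen} and Lehavi's theorem \cite{Le}, the largest number of bitangents common to two distinct smooth quartics lies between $16$ and $27$. We have not determined it.
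\end{remark}

\end{document}
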